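\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oX}{\overline{X}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Bplus}{\mathbf{B}_+}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Bg}{Big}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Infinitesimal successive minima, Wronskians and convex bodies}
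\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulger and Lozovanu showed that the infinitesimal successive minima of a line bundle at a point measure partial jet separation, that they are the lengths of the largest coordinate simplex in the generic infinitesimal Newton--Okounkov body, and that at a very general point they are the widths of this body. We give short elementary proofs of these results, for real classes and without assuming normality. The maximality of the simplex comes from a Wronskian that differentiates sections at a fixed cost. It replaces an argument based on asymptotic multiplicities, multiplier ideals and B\'ezout's theorem. The Borel-fixed shapes of the body and of its slices both come from one application of the chain rule. As an application, a lower bound for Seshadri constants of curve classes is extended from very general points to all points.
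\end{abstract}
\maketitle

\section{Introduction}

The Seshadri constant can be read from base loci on a blow-up, from separation of jets \cite{Dem92}, or from a simplex inside a Newton--Okounkov body \cite{KL17}. Fulger and Lozovanu \cite{FL} extended all three descriptions to a sequence of $n$ invariants, where $n$ is the dimension. The purpose of this article is to give a simpler proof of their main results. These are Theorems \ref{thm:jets}--\ref{thm:general} below, numbered as in \cite{FL}. Their hypothesis that the variety is normal will not be needed.

\subsection{Successive minima and partial jets}
Throughout, $X$ is a projective variety of dimension $n$ over an algebraically closed field and $x\in X$ is a smooth point. Let $\pi:\oX\to X$ be the blow-up of $x$, with exceptional divisor $E\simeq\PP^{n-1}$. For $\xi\in N^1(X)_\RR$ put $\xi_t=\pi^*\xi-tE$. We write $\Bg_x(X)$ for the set of classes $\xi$ whose augmented base locus $\Bplus(\xi)$ misses $x$. The \emph{infinitesimal successive minima} of such a class are
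\[
\epsilon_i(\xi;x)=\min\{t>0\mid \dim(\Bplus(\xi_t)\cap E)\geq i-1\},\qquad 1\leq i\leq n,
\]
where $\dim\varnothing=-1$. For a Cartier divisor $L$ in $\Bg_x(X)$, the \emph{asymptotic partial jet separation order} $s_i(L;x)$ is the supremum of the fractions $p/q$ such that
\[
H^0(\oX,(qL)_p)\longrightarrow H^0(\Lambda,\cO(p))
\]
is onto for some linear subspace $\Lambda\subseteq E$ of dimension $n-i$.

\begin{theorem}[Minima and jets]\label{thm:jets}
Each $s_i(\cdot\,;x)$ is a homogeneous numerical invariant that extends continuously to $\Bg_x(X)$, and $\epsilon_i(\xi;x)=s_i(\xi;x)$ for all $\xi\in\Bg_x(X)$.
\end{theorem}

\subsection{Infinitesimal Newton--Okounkov bodies}
As in \cite{FL}, the results on convex bodies are over $\CC$. Let $Y_\bullet$ be a flag $E=Y_1\supset\ldots\supset Y_n$ of linear subspaces with $\dim Y_i=n-i$. For a big class $\xi$, the Newton--Okounkov body of $\pi^*\xi$ with respect to $Y_\bullet$ is the same for all very general flags \cite[Proposition 5.3]{LM09}. This is the \emph{generic infinitesimal Newton--Okounkov body (iNObody)} $\Delta_x(\xi)\subset\RR^n_+$. Its \emph{straightening} $\Delta^S_x(\xi)$ is its image under the volume-preserving map
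\[
(\nu_1,\ldots,\nu_n)\longmapsto(\alpha_1,\ldots,\alpha_n)=(\nu_2,\ldots,\nu_n,\nu_1-\nu_2-\ldots-\nu_n).
\]
These bodies will be compared with the polytopes
\begin{align*}
\Sigma(t_1,\ldots,t_r)&=\text{convex hull}(\mathbf 0,t_1\ee_1,\ldots,t_r\ee_r),\\
\Pi(t_1,\ldots,t_r)&=\{a\in\RR^r_+\mid a_1+\ldots+a_i\leq t_i\text{ for all }i\}.
\end{align*}

\subsection{The generic iNObody at a fixed point}
The central result says that the minima are the lengths of the straightened body along the axes.

\begin{theorem}[The largest simplex]\label{thm:simplex}
Let $\xi\in\Bg_x(X)$ and $\epsilon_i=\epsilon_i(\xi;x)$. Then
\[
\Sigma(\epsilon_1,\ldots,\epsilon_n)\subseteq\Delta^S_x(\xi),
\]
and $\Sigma(t_1,\ldots,t_n)\subseteq\Delta^S_x(\xi)$ only if $t_i\leq\epsilon_i$ for all $i$. In particular $\vol(\xi)\geq\prod_i\epsilon_i$. The body $\Delta^S_x(\xi)$ is a simplex if and only if $\vol(\xi)=\prod_i\epsilon_i$, and then it equals $\Sigma(\epsilon_1,\ldots,\epsilon_n)$.
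\end{theorem}

In $\RR^r$ put $\ff_j=\ee_{j+1}-\ee_j$ for $j<r$, and $\ff_r=-\ee_r$. A convex set $P\subset\RR^r_+$ is \emph{Borel-fixed} if it is stable under the linear maps
\[
\beta_j(a)=a+a_j\ff_j,\qquad 1\leq j\leq r.
\]
Thus $\beta_j$ empties the $j$-th coordinate into the next one, and $\beta_r$ sets the last coordinate to zero. The \emph{widths} of $P$ are the maxima of the coordinates on $P$. We denote by $\mu(\xi;x)$ the largest $t$ for which $\xi_t$ is pseudoeffective.

\begin{theorem}[Vertical slices]\label{thm:slices}
Let $\xi\in\Bg_x(X)$ and $\mu=\mu(\xi;x)$. Let $P_t\subset\RR^{n-1}_+$ be the slice $\Delta_x(\xi)_{\nu_1=t}$, with coordinates $\nu_2,\ldots,\nu_n$ and widths $w_2(t),\ldots,w_n(t)$.
\begin{enumerate}
\item For $0<t<\mu$, the slice $P_t$ is Borel-fixed.
\item For $0<t<\mu$, we have $0<w_2(t)\leq\ldots\leq w_n(t)\leq t$ and
\[
\Sigma(w_2(t),\ldots,w_n(t))\subseteq P_t\subseteq\Pi(w_2(t),\ldots,w_n(t)).
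\]
\item For $i<n$, we have $\epsilon_i(\xi;x)=\max\{t\in[0,\mu]\mid w_{i+1}(t)=t\}$, and $\Delta_x(\xi)$ has an edge with endpoints $\mathbf 0$ and $\epsilon_i(\xi;x)(\ee_1+\ee_{i+1})$.
\end{enumerate}
\end{theorem}

\subsection{The generic iNObody at a very general point}
When the point is also allowed to move, the minima bound the body from above as well.

\begin{theorem}[Very general points]\label{thm:general}
Let $\xi\in N^1(X)_\RR$ be big. For very general $x$, the body $\Delta^S_X(\xi)=\Delta^S_x(\xi)$ and the numbers $\epsilon_i=\epsilon_i(\xi;x)$ do not depend on $x$. The body is Borel-fixed, with widths $\epsilon_1,\ldots,\epsilon_n$. Consequently
\[
\Sigma(\epsilon_1,\ldots,\epsilon_n)\subseteq\Delta^S_X(\xi)\subseteq\Pi(\epsilon_1,\ldots,\epsilon_n)
\]
and $\frac1{n!}\vol(\xi)\leq\vol_{\RR^n}\Pi(\epsilon_1,\ldots,\epsilon_n)\leq\prod_i\epsilon_i$.
\end{theorem}

\subsection{An application}
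The Seshadri constant of a movable curve class $C$ is $\epsilon(C;x)=\inf_D (C\cdot D)/\mult_xD$, where $D$ runs through the effective divisors through $x$ \cite{Ful21}.

\begin{theorem}[Seshadri constants of curve classes]\label{thm:curves}
Let $\xi$ be an ample real class on a complex projective manifold $X$ of dimension $n\geq2$. For every $x\in X$,
\[
\prod_{i=1}^{n-1}\epsilon_i(\xi;x)\ \leq\ (n-1)!\cdot\vol_{\RR^{n-1}}\Delta^S_x(\xi)_{\alpha_n=0}\ \leq\ \epsilon((\xi^{n-1});x)\ \leq\ \frac{(\xi^n)}{\mu(\xi;x)}.
\]
\end{theorem}

\noindent This strengthens \cite[Theorem 1.5]{FL}, where the middle inequality requires $x$ to be very general. It answers, for ample classes, a question in \cite[Remark 6.4]{FL}.

\subsection{Comparison with earlier work}
The closest work is \cite{FL}, which builds on the local successive minima of Ambro--Ito \cite{AI} and on the standard simplices of K\"uronya--Lozovanu \cite{KL17}. Our proof departs from it in three places.

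First, the maximality in Theorem \ref{thm:simplex} is proved in \cite[\S4.2]{FL} by a B\'ezout induction along the flag. Its input is the positivity of asymptotic multiplicities along the restricted base locus \cite[Proposition 2.8]{ELMNP06}, which rests on multiplier ideals and Nadel vanishing. The difficulty is that a point of the body on an axis is a priori only a limit of valuation vectors \emph{near} the axis. We move these vectors \emph{onto} the axis by differentiating the sections (Lemma \ref{lem:wronskian}). No multiplicity estimate is then needed.

Second, \cite[\S3.4]{FL} obtains the Borel-fixed property of the slices from a computation with weights in exterior powers, modeled on the theory of generic initial ideals \cite{Gal74,BS87}. It is transferred to the body by the slicing theorem of \cite{LM09}. Very general points are treated separately in \cite[\S4.3]{FL}, with differential operators on families of sections. Here both cases follow from one identity (Proposition \ref{prop:borel}), and no slicing theorem is used.

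Third, we use only the augmented base locus. The convexity of one open cone takes the place of the comparisons between four kinds of base loci in \cite[\S2]{FL}, and the restriction lemma of \cite[\S2.4]{FL} is proved without a normalized blow-up.

Several steps are taken from \cite{FL} and reproved here: the reduction of Theorem \ref{thm:jets} to Serre vanishing, the construction of vertices from partial jets, Lemma \ref{lem:shapes}, and the counting scheme of Section \ref{s:application}. Differentiation of sections is itself a classical tool. Twisted differential operators appear in \cite{Fal91,ELN96}, and differentiation along parameters in \cite{EKL95,AI}. For Wronskians and leading monomials see \cite{BD10}. An earlier result on valuation vectors in the boundary of an iNObody is \cite[Corollary D]{KL17}.

Apart from textbook facts on ample and big divisors, we quote only the foundational results of \cite{LM09}, which are stated where they are used.

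\section{Base loci and partial jets}

In this section we prove Theorem \ref{thm:jets}. The ground field is algebraically closed, of any characteristic.

\subsection{Augmented base loci}
Let $Y$ be a projective variety and $\eta\in N^1(Y)_\RR$. After clearing denominators, the definition of the augmented base locus \cite[\S1]{ELMNP06} reads
\begin{equation}\label{eq:bplus}
\Bplus(\eta)=\bigcap\nolimits_{(D,m)}\Bs(D),
\end{equation}
where $D$ is a Cartier divisor, $m$ is a positive integer, and $m\eta-D$ is ample. By Noetherianity finitely many pairs $(D,m)$ suffice. For a closed subset $\Lambda\subseteq Y$ put
\[
\Bg_\Lambda(Y)=\{\eta\in N^1(Y)_\RR\mid\Bplus(\eta)\cap\Lambda=\varnothing\}.
\]

\begin{lemma}[Convexity]\label{lem:cone}
The set $\Bg_\Lambda(Y)$ is an open convex cone. Its closure contains every Cartier divisor $D$ with $\Bs(D)\cap\Lambda=\varnothing$.
\end{lemma}

\begin{proof}
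Finitely many pairs that compute $\Bplus(\eta)$ remain admissible in \eqref{eq:bplus} for all classes near $\eta$, so the set is open. Multiplying sections shows that it is stable under sums and positive rational scalars. By openness it is stable under positive real scalars. If $\Bs(D)\cap\Lambda=\varnothing$ and $H$ is ample, then $D+\delta H\in\Bg_\Lambda(Y)$ for all $\delta>0$.
\end{proof}

\begin{lemma}[Restriction]\label{lem:restriction}
If $M$ is a Cartier divisor in $\Bg_\Lambda(Y)$, then $H^0(Y,mM)\to H^0(\Lambda,mM|_\Lambda)$ is onto for all sufficiently divisible $m$.
\end{lemma}

\begin{proof}
Take finitely many pairs that compute $\Bplus(M)$. After scaling, they have the form $(D_k,m)$ with a common $m$, and each $A_k=mM-D_k$ is very ample. For every $y\in\Lambda$, some $D_k$ has a section $s$ with $s(y)\neq0$, and $H^0(Y,mM)$ contains $s\cdot H^0(Y,A_k)$. Hence $|mM|$ is free along $\Lambda$ and separates its points and tangent vectors, so it embeds $\Lambda$ in a projective space. By Serre vanishing on that projective space, $\Sym^qH^0(Y,mM)\to H^0(\Lambda,qmM|_\Lambda)$ is onto for $q\gg0$. This map factors through $H^0(Y,qmM)$.
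\end{proof}

\subsection{The exceptional ray}
For $\xi\in\Bg_x(X)$ and a nonempty closed subset $\Lambda\subseteq E$, put
\[
\epsilon_\Lambda(\xi)=\sup\{t>0\mid\xi_t\in\Bg_\Lambda(\oX)\}.
\]

\begin{lemma}[Thresholds]\label{lem:ray}
We have $0<\epsilon_\Lambda(\xi)<\infty$. For $t>0$, the class $\xi_t$ lies in $\Bg_\Lambda(\oX)$ if and only if $t<\epsilon_\Lambda(\xi)$. If it lies in the closure, then $t\leq\epsilon_\Lambda(\xi)$.
\end{lemma}

\begin{proof}
Choose $(D,m)$ with $m\xi-D$ ample and $x\notin\Bs(D)$. For small $\delta>0$ the class $m\xi_\delta-\pi^*D$ is ample, so $\xi_\delta\in\Bg_\Lambda(\oX)$. For large $t$ the class $\xi_t$ is not big, so $\Bplus(\xi_t)=\oX$. Suppose that $\xi_t$ lies in the closure of the open convex cone $\Bg_\Lambda(\oX)$ and that $0<t'<t$. Then $\xi_{t'}$ is strictly between some $\xi_\delta$ and $\xi_t$, so it lies in the cone. Together with openness, this proves all the claims.
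\end{proof}

A closed subset of $E$ has dimension at most $i-2$ exactly when it misses some linear subspace of dimension $n-i$, and then it misses the general one. Therefore
\begin{equation}\label{eq:sup}
\epsilon_i(\xi;x)=\sup\{\epsilon_\Lambda(\xi)\mid\Lambda\subseteq E\text{ linear of dimension }n-i\},
\end{equation}
and $\dim(\Bplus(\xi_t)\cap E)\geq i-1$ holds for $t>0$ precisely when $t\geq\epsilon_i(\xi;x)$. One general $\Lambda$ serves for any two given classes, so by Lemma \ref{lem:cone} the function $\epsilon_i(\cdot\,;x)$ is homogeneous and superadditive. It is thus concave, hence continuous, on the open convex cone $\Bg_x(X)$.

\begin{proof}[Proof of Theorem \ref{thm:jets}]
Since $\epsilon_i(\cdot\,;x)$ is numerical, homogeneous and continuous, it suffices to prove the equality for a Cartier divisor $L$. Let $\Lambda\subseteq E$ be linear of dimension $n-i$. If $H^0(\oX,(qL)_p)\to H^0(\Lambda,\cO(p))$ is onto, then $(qL)_p$ has no base point on $\Lambda$, so $p/q\leq\epsilon_\Lambda(L)$ by Lemmas \ref{lem:cone} and \ref{lem:ray}. Conversely, by Lemma \ref{lem:restriction}, every positive rational $t<\epsilon_\Lambda(L)$ is a fraction $p/q$ for which this map is onto. Now apply \eqref{eq:sup}.
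\end{proof}

\section{Borel-fixed properties of leading exponents}

From now on we work over $\CC$. We show that the leading exponents of a space of functions, expanded in general coordinates, are stable under the moves $\ff_j$. The proof of Theorem \ref{thm:simplex} uses only \S\ref{ss:leading} from this section.

\subsection{Leading exponents}\label{ss:leading}
Order $\NN^n$ first by the degree $|\alpha|=\alpha_1+\ldots+\alpha_n$ and then lexicographically. Note that $\alpha+\ff_j<\alpha$ whenever $\alpha_j>0$. Let $K$ be a field containing $\CC$. For a nonzero series $F\in K[[z_1,\ldots,z_n]]$, let $\nu(F)$ be the smallest exponent that occurs in $F$. The order is invariant under translation, so $\nu$ is a valuation, and with $\partial_j=\partial/\partial z_j$ we have
\begin{equation}\label{eq:derivative}
\nu(F)=\alpha\ \text{ and }\ \alpha_j>0\quad\Longrightarrow\quad\nu(\partial_jF)=\alpha-\ee_j.
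\end{equation}
For a finite-dimensional $K$-space $V$ of series, let $\nu(V)$ be the set of valuations of its nonzero elements. By Gaussian elimination $V$ has a basis with distinct valuations, so $\#\nu(V)=\dim_KV$.

\subsection{General coordinates}
Let $U$ be a smooth affine variety with an \'etale map $u=(u_1,\ldots,u_n):U\to\mathbb A^n$. A pair $b=(p,g)\in U\times\GL_n$ defines local coordinates $z$ at $p$ through $u=u(p)+gz$. Expansion in these coordinates gives a valuation $\nu_b$ on $\cO(U)$.

\begin{proposition}[Generic leading exponents]\label{prop:borel}
Let $V\subset\cO(U)$ be a finite-dimensional subspace. Let $B$ be either $\{x\}\times\GL_n$ for some $x\in U$, or $U\times\GL_n$. Then the set $\Gamma=\nu_b(V)$ is the same for all general $b\in B$. The implication
\[
\alpha\in\Gamma\ \text{ and }\ \alpha_j>0\quad\Longrightarrow\quad\alpha+\ff_j\in\Gamma
\]
holds for $j<n$ in the first case, and for $j\leq n$ in the second.
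\end{proposition}

\begin{proof}
For $h\in V$ consider the Taylor series of ``$h(u+gz)$'',
\[
T_h=\sum\nolimits_{\gamma\in\NN^n}\frac{\partial_u^\gamma h}{\gamma!}\,(gz)^\gamma\ \in\ \cO(B)[[z]].
\]
At each $b\in B$ it specializes to the expansion of $h$ in the coordinates given by $b$. Let $K=\CC(B)$, and let $V_K\subset K[[z]]$ be the $K$-span of the $T_h$, with $h$ running through a basis of $V$. These series are linearly independent at every $b$, so some maximal minor of their coefficient matrix is nonzero, and $\dim_KV_K=\dim V$. A basis of $V_K$ with distinct valuations specializes, at a general $b$, to elements of $V$ with the same valuations. Hence $\nu_b(V)=\nu(V_K)$ for general $b$.

Consider the operators
\begin{alignat*}{3}
\theta_j&=z_{j+1}\partial_j,&\qquad\delta_j&=\sum\nolimits_kg_{kj}\frac{\partial}{\partial g_{k,j+1}}&\qquad&\text{for }j<n,\\
\theta_n&=\partial_n,&\delta_n&=\sum\nolimits_kg_{kn}\frac{\partial}{\partial u_k}&&\text{if }B=U\times\GL_n.
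\end{alignat*}
Each $\theta_j$ is $K$-linear, while $\delta_j$ is a derivation of $K$ that acts on series through their coefficients. The chain rule gives $\theta_jT_h=\delta_jT_h$. So for any $F=\sum c_hT_h$ in $V_K$,
\[
\theta_jF-\delta_jF=-\sum\delta_j(c_h)\,T_h\ \in\ V_K.
\]
Suppose that $\nu(F)=\alpha$ and $\alpha_j>0$. Then $\nu(\theta_jF)=\alpha+\ff_j<\alpha$ by \eqref{eq:derivative}, whereas every exponent in $\delta_jF$ is at least $\alpha$. Thus $\theta_jF-\delta_jF$ has valuation $\alpha+\ff_j$.
\end{proof}

\subsection{Borel-fixed convex sets}
The following observation is from \cite[\S3.3]{FL}.

\begin{lemma}[Bounds from widths]\label{lem:shapes}
Let $P\subset\RR^r_+$ be nonempty, compact, convex and Borel-fixed, with widths $w_1,\ldots,w_r$. Then $w_1\leq\ldots\leq w_r$ and $\Sigma(w_1,\ldots,w_r)\subseteq P\subseteq\Pi(w_1,\ldots,w_r)$.
\end{lemma}

\begin{proof}
Applying $\beta_1,\ldots,\beta_r$ in this order to $a\in P$ gives $\mathbf 0\in P$. Doing the same but skipping $\beta_i$ gives $(a_1+\ldots+a_i)\ee_i\in P$. Hence $a_1+\ldots+a_i\leq w_i$, and choosing $a$ with $a_i=w_i$ shows that $w_i\ee_i\in P$. This proves both inclusions. Finally $w_i\ee_{i+1}=\beta_i(w_i\ee_i)\in P$ for $i<r$.
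\end{proof}

\section{The shape of generic iNObodies}

We first recall the basic properties of the bodies. We then relate their axes to base loci, for an arbitrary flag, and deduce Theorem \ref{thm:simplex}. Theorems \ref{thm:slices} and \ref{thm:general} follow by combining this with Proposition \ref{prop:borel}.

\subsection{Background}\label{ss:background}
Fix any linear flag $Y_\bullet$ in $E$, and put $Y_{n+1}=\varnothing$. Choose local coordinates $z_1,\ldots,z_n$ at $x$ such that $Y_i=\{z_1=\ldots=z_{i-1}=0\}$ in $E$. A nonzero section $s$ of a Cartier divisor $L$ has a leading exponent $\nu(s)=\alpha$, independent of the local trivialization. Its flag valuation on $\oX$ is $(|\alpha|,\alpha_1,\ldots,\alpha_{n-1})$, which straightens to $\alpha$. So the straightened body of a big divisor $L$ for this flag is
\[
\Delta^S(L)=\overline{\bigcup\nolimits_{m\geq1}\tfrac1m\Gamma(mL)},\qquad\text{where }\Gamma(L)=\nu(H^0(X,L)).
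\]

We use two facts, \cite[Theorems A and B]{LM09}. First, $\Delta^S(L)$ is a convex body of volume $\vol(L)/n!$. Second, there is a closed convex cone in $N^1(X)_\RR\times\RR^n$ whose fiber over the class of each big divisor $L$ is $\Delta^S(L)$. The body $\Delta^S(\xi)$ of a big real class is by definition the fiber over $\xi$.

An ample class $A$ is a positive combination of very ample ones, so $\mathbf 0\in\Delta^S(A)$ and $\Delta^S(\xi)\subseteq\Delta^S(\xi+A)$. Choose rational classes $\xi^{(k)}\to\xi$ with all $\xi^{(k)}-\xi^{(k+1)}$ ample. As the cone is closed, we get a decreasing intersection (cf.\ \cite[\S1]{KL17})
\begin{equation}\label{eq:approx}
\Delta^S(\xi)=\bigcap\nolimits_k\Delta^S(\xi^{(k)}).
\end{equation}
For a big divisor $L$, the maximum of $|\alpha|$ on $\Delta^S(L)$ is $\mu(L;x)$, because $L_t$ is big for $0\leq t<\mu(L;x)$ and not pseudoeffective for $t>\mu(L;x)$. By \eqref{eq:approx}, this fact and the volume formula extend to big real classes.

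\subsection{Differentiating sections at a fixed point}
The next lemma is the main step. What matters is that the cost of one derivative does not depend on $m$.

\begin{lemma}[Wronskians]\label{lem:wronskian}
Let $L$ be a Cartier divisor in $\Bg_x(X)$. After replacing $L$ by a positive multiple, we have for all $m\geq1$ and all $j$
\[
\alpha\in\Gamma(mL)\ \text{ and }\ \alpha_j>0\quad\Longrightarrow\quad\alpha-\ee_j\in\Gamma((m+2)L).
\]
\end{lemma}

\begin{proof}
Passing to a multiple, we may write $L=A+D$, where $x\notin\Bs(D)$ and $A$ is so ample that $\cO(A)$ and $\mathcal{H}om(\Omega_X,\cO(A))$ are globally generated. Then there are a section $\sigma$ of $L$ with $\sigma(x)\neq0$ and a homomorphism $v_j:\Omega_X\to\cO(L)$ such that the vector field $v_j/\sigma$ takes the value $\partial_j$ at $x$.

Let $s\in H^0(X,mL)$ have valuation $\alpha$, and put $F=s/\sigma^m$. In local trivializations of $L$, form the regular differential
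\[
W=\sigma\,ds-m\,s\,d\sigma.
\]
Replacing $(\sigma,s)$ by $(\varphi\sigma,\varphi^ms)$ multiplies $W$ by $\varphi^{m+1}$. So $W$ is a global section of $\Omega_X\otimes\cO((m+1)L)$, equal to $\sigma^{m+1}dF$ near $x$. Hence $v_j(W)$ is a section of $(m+2)L$, and near $x$
\[
v_j(W)/\sigma^{m+2}=(v_j/\sigma)(dF)=\partial_jF+(\text{terms of degree at least }|\alpha|).
\]
By \eqref{eq:derivative} its valuation is $\alpha-\ee_j$.
\end{proof}

\begin{corollary}[Coordinate faces]\label{cor:faces}
Let $L$ be a Cartier divisor in $\Bg_x(X)$, and let $R\subseteq\RR^n$ be the span of some of the $\ee_j$. Then
\[
\Delta^S(L)\cap R=\overline{\bigcup\nolimits_{m\geq1}\tfrac1m\bigl(\Gamma(mL)\cap R\bigr)}.
\]
\end{corollary}

\begin{proof}
Only the inclusion $\subseteq$ needs proof, and for it we may replace $L$ by the multiple in Lemma \ref{lem:wronskian}. Let $a\in R$ be a limit of vectors $\alpha^{(k)}/m_k$ with $\alpha^{(k)}\in\Gamma(m_kL)$. Let $\gamma^{(k)}$ be the coordinate projection of $\alpha^{(k)}$ to $R$, and put $r_k=|\alpha^{(k)}-\gamma^{(k)}|$. Then $r_k/m_k\to0$. Applying the lemma $r_k$ times gives $\gamma^{(k)}\in\Gamma((m_k+2r_k)L)$, and $\gamma^{(k)}/(m_k+2r_k)\to a$.
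\end{proof}

\subsection{The largest simplex}
We can now compare the axes of the body with base loci. The flag is still arbitrary.

\begin{proposition}[Axes and base loci]\label{prop:axes}
Let $\xi\in\Bg_x(X)$, $t>0$ and $1\leq i\leq n$.
\begin{enumerate}
\item If $\Bplus(\xi_t)\cap Y_i=\varnothing$, then $t\ee_i\in\Delta^S(\xi)$.
\item If $t\ee_i\in\Delta^S(\xi)$, then $\Bplus(\xi_{t'})\cap Y_i\subseteq Y_{i+1}$ for all $0<t'<t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be a Cartier divisor. The sections of $(mL)_d$ on $\oX$ are the sections $s$ of $mL$ of order at least $d$ at $x$, and restriction to $E$ takes the term of degree $d$. By the definition of the order on $\NN^n$, we have $\nu(s)=d\ee_i$ if and only if the restriction of $s$ to $Y_i$ is a nonzero multiple of $z_i^d$.

(1) If $\xi$ and $t$ are rational, then for divisible $m$ Lemma \ref{lem:restriction} lifts $z_i^{mt}$ from $Y_i$ to $\oX$, and the lift has valuation $mt\ee_i$. The general case follows, because the hypothesis is open in $(\xi,t)$ and the conclusion is closed.

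(2) Fix $y\in Y_i\setminus Y_{i+1}$, so that $z_i(y)\neq0$. Let $C$ be the closure of $\Bg_{\{y\}}(\oX)$. If $d\ee_i\in\Gamma(mL)$, then $(mL)_d$ has a section that does not vanish at $y$, so $L_{d/m}\in C$ by Lemma \ref{lem:cone}. When $\xi$ is rational, Corollary \ref{cor:faces} for $R=\RR\ee_i$ therefore gives $\xi_t\in C$. In general this applies to each $\xi^{(k)}$ in \eqref{eq:approx}, and $\xi_t\in C$ follows in the limit. By Lemma \ref{lem:ray}, we get $y\notin\Bplus(\xi_{t'})$ for $0<t'<t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplex}]
Put $Z_t=\Bplus(\xi_t)\cap E$. A very general flag computes $\Delta^S_x(\xi)$ and satisfies
\[
\dim(Z_t\cap Y_j)=\max\{\dim Z_t-j+1,\,-1\}
\]
for all $j$ and all rational $t>0$. If $0<t<\epsilon_i$ is rational, then $Z_t\cap Y_i=\varnothing$, so $t\ee_i\in\Delta^S_x(\xi)$ by Proposition \ref{prop:axes}(1). If $t>\epsilon_i$, choose a rational $t'\in(\epsilon_i,t)$. Then $\dim Z_{t'}\geq i-1$, so $Z_{t'}\cap Y_i$ has larger dimension than $Z_{t'}\cap Y_{i+1}$. Thus $t\ee_i\notin\Delta^S_x(\xi)$ by Proposition \ref{prop:axes}(2). As the body is closed,
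\begin{equation}\label{eq:axes}
\Delta^S_x(\xi)\cap\RR\ee_i=[0,\epsilon_i]\cdot\ee_i.
\end{equation}
By convexity this gives the inclusion and its maximality. Taking volumes gives $\vol(\xi)\geq\prod_i\epsilon_i$, with equality exactly when the two nested convex bodies coincide.

Finally, suppose that $\Delta^S_x(\xi)$ is a simplex. It lies between $\Sigma(\epsilon_1,\ldots,\epsilon_n)$ and $\RR^n_+$, so it agrees with $\RR^n_+$ near the origin. Hence $\mathbf 0$ is a vertex and the other $n$ vertices lie on the axes. By \eqref{eq:axes} they are the points $\epsilon_i\ee_i$.
\end{proof}

\subsection{Slices and very general points}
It remains to pass from Proposition \ref{prop:borel} to convex bodies.

\begin{corollary}[Stability of generic iNObodies]\label{cor:stable}
Let $\xi$ be big. For every smooth point $x$, the body $\Delta^S_x(\xi)$ is stable under $\beta_1,\ldots,\beta_{n-1}$. For very general $x$, it is independent of $x$ and stable under $\beta_n$ as well.
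\end{corollary}

\begin{proof}
By homogeneity and \eqref{eq:approx}, which involves only countably many classes, we may assume that $\xi$ is the class of a Cartier divisor $L$. Choose a smooth affine open set $U$ that has \'etale coordinates and trivializes $L$, with $x\in U$ for the first assertion. Apply Proposition \ref{prop:borel} to the countably many spaces $H^0(X,mL)\subset\cO(U)$. A general $g\in\GL_n$ gives a general flag, and a dense open subset of $U\times\GL_n$ meets $\{x\}\times\GL_n$ for general $x$. Repeating the move $\ff_j$ exactly $\alpha_j$ times takes $\alpha$ to $\beta_j(\alpha)$. So for very general flags the assertions hold for all the sets $\Gamma(mL)$. They pass to $\Delta^S_x(L)$ because the $\beta_j$ are linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slices}]
We have $P_t=\{(\alpha_1,\ldots,\alpha_{n-1})\mid\alpha\in\Delta^S_x(\xi),\ |\alpha|=t\}$. The maps $\beta_1,\ldots,\beta_{n-1}$ of $\RR^n$ preserve $|\alpha|$, and on the first $n-1$ coordinates they induce the maps $\beta_1,\ldots,\beta_{n-1}$ of $\RR^{n-1}$. So (1) follows from Corollary \ref{cor:stable}.

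The body $\Delta_x(\xi)$ has positive volume and $\nu_1$ maps it onto $[0,\mu]$. Hence the slice at $0<t<\mu$ meets its interior, and $w_2(t)>0$. Clearly $w_n(t)\leq t$. The rest of (2) is Lemma \ref{lem:shapes}.

For (3), note that $w_{i+1}(t)=t$ if and only if $t\ee_i\in\Delta^S_x(\xi)$, and apply \eqref{eq:axes}. The segment \eqref{eq:axes} is an edge of $\Delta^S_x(\xi)$ because $\RR_+\ee_i$ is a face of $\RR^n_+$. It is the straightening of the segment in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
A very general point $x$ is smooth and lies outside $\Bplus(\xi)$. By Corollary \ref{cor:stable} the body is Borel-fixed and independent of $x$. By \eqref{eq:axes} the $\epsilon_i$ are then independent of $x$ too. Lemma \ref{lem:shapes} shows that the $i$-th width is attained on the $i$-th axis, so it equals $\epsilon_i$ by \eqref{eq:axes}. The same lemma gives the two inclusions. The volume bounds follow, since $\Pi(\epsilon_1,\ldots,\epsilon_n)\subseteq\prod_i[0,\epsilon_i]$.
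\end{proof}

\section{Application to Seshadri constants of curve classes}\label{s:application}

In \cite[\S6.3]{FL}, the valuation vectors close to the face $\alpha_n=0$ are counted using the Borel-fixed property, which is why the point there is very general. Corollary \ref{cor:faces} counts them at every point.

\begin{proof}[Proof of Theorem \ref{thm:curves}]
The first inequality follows from Theorem \ref{thm:simplex}. For the last one, let $0<t<\mu(\xi;x)$. Then $\xi$ is the class of an effective $\RR$-divisor with multiplicity at least $t$ at $x$, so $(\xi^n)\geq t\cdot\epsilon((\xi^{n-1});x)$.

For the middle inequality, fix an effective divisor $D$ with $M=\mult_xD\geq1$, and let $v=\vol_{\RR^{n-1}}\Delta^S_x(\xi)_{\alpha_n=0}$. We must show that $(n-1)!\,Mv\leq(\xi^{n-1}\cdot D)$. By \eqref{eq:approx} and homogeneity, we may assume that $\xi$ is the class of an ample Cartier divisor $L$ that separates $M$-jets at $x$. Then $\Gamma(L)$ contains every $\alpha\in\NN^n$ with $|\alpha|\leq M$.

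For a very general flag, the point $Y_n$ is not on the projectivized tangent cone of $D$, so the equation of $D$ has valuation $M\ee_n$. Thus $\Gamma(mL-D)+M\ee_n\subseteq\Gamma(mL)_{\alpha_n\geq M}$. Also $\Gamma((m-1)L)+k\ee_n\subseteq\Gamma(mL)$ for $0\leq k<M$. Counting gives
\begin{align*}
M\cdot\#\Gamma((m-1)L)_{\alpha_n=0}&\leq\#\Gamma(mL)_{\alpha_n<M}\leq h^0(X,mL)-h^0(X,mL-D)\\
&\leq h^0(D,mL|_D)=\frac{(L^{n-1}\cdot D)}{(n-1)!}\,m^{n-1}+O(m^{n-2}).
\end{align*}
The sets $\Gamma(mL)_{\alpha_n=0}\subset\NN^{n-1}$ form a graded semigroup. It is bounded linearly in $m$ and contains $\mathbf 0,\ee_1,\ldots,\ee_{n-1}$ in degree one. By \cite[Proposition 2.1]{LM09}, the number of elements of degree $m$ in such a semigroup is asymptotic to $m^{n-1}$ times the volume of its convex body. By Corollary \ref{cor:faces} this volume is $v$. Divide by $m^{n-1}$ and let $m\to\infty$.
\end{proof}

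\begin{thebibliography}{ELMNP06}

\bibitem[AI20]{AI} F. Ambro and A. Ito, \emph{Successive minima of line bundles}, Adv. Math. \textbf{365} (2020), 107045.

\bibitem[BS87]{BS87} D. Bayer and M. Stillman, \emph{A theorem on refining division orders by the reverse lexicographic order}, Duke Math. J. \textbf{55} (1987), 321--328.

\bibitem[BD10]{BD10} A. Bostan and P. Dumas, \emph{Wronskians and linear independence}, Amer. Math. Monthly \textbf{117} (2010), 722--727.

\bibitem[Dem92]{Dem92} J.-P. Demailly, \emph{Singular Hermitian metrics on positive line bundles}, Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 87--104.

\bibitem[EKL95]{EKL95} L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem[ELMNP06]{ELMNP06} L. Ein, R. Lazarsfeld, M. Musta\c t\u a, M. Nakamaye and M. Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

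\bibitem[ELN96]{ELN96} L. Ein, R. Lazarsfeld and M. Nakamaye, \emph{Zero-estimates, intersection theory, and a theorem of Demailly}, Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 183--207.

\bibitem[Fal91]{Fal91} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. \textbf{133} (1991), 549--576.

\bibitem[Ful21]{Ful21} M. Fulger, \emph{Seshadri constants for curve classes}, Int. Math. Res. Not. IMRN (2021).

\bibitem[FL25]{FL} M. Fulger and V. Lozovanu, \emph{Infinitesimal successive minima, partial jets and convex geometry}, arXiv:2503.11042 (2025).

\bibitem[Gal74]{Gal74} A. Galligo, \emph{\`A propos du th\'eor\`eme de pr\'eparation de Weierstrass}, Fonctions de plusieurs variables complexes, Lecture Notes in Math. 409, Springer, 1974, 543--579.

\bibitem[KL17]{KL17} A. K\"uronya and V. Lozovanu, \emph{Infinitesimal Newton--Okounkov bodies and jet separation}, Duke Math. J. \textbf{166} (2017), 1349--1376; arXiv:1507.04339.

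\bibitem[LM09]{LM09} R. Lazarsfeld and M. Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\end{thebibliography}

\end{document}
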